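# Sharp spectrum-free regions and resolvent asymptotics for accretive Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P=-h^2\Delta+V$ on $\mathbb R^n$, with $\operatorname{Re}V\ge0$ and $V''$ bounded. Bellis proved a subelliptic resolvent bound for $P$ in a thin, unbounded, parabolic neighbourhood of the imaginary axis. We find the optimal spectrum-free neighbourhood for $C^k$, smooth and Gevrey potentials, with the exact constant in the $C^k$ case. Optimality holds both as $h\to0$ and as $|z|\to\infty$. We also prove an asymptotic formula for the resolvent norm, with leading constant, in every dimension and without ellipticity assumptions.

## 1. Introduction

Throughout, $0<h\le1$ and $V=V_1+iV_2\in C^1(\mathbb R^n)$ satisfies, for some $\kappa>0$,

$$V_1\ge0,\qquad \nabla V\text{ is }\kappa\text{-Lipschitz}. \tag{1}$$

The operator $P=-h^2\Delta+V$ has its maximal domain in $L^2(\mathbb R^n)$.

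### Known results

Bellis [B1] assumes in addition that $\partial^\alpha V\in L^\infty$ for all $|\alpha|\ge2$, and that for some $T\ge0$

$$|V_2|-T\le C|\nabla V_2|^2. \tag{2}$$

Put $y=|z|-T$. He proves that for each $K>1$ there are $M$ and a sufficiently small $A>0$ such that, for small $h$,

$$\|(P-z)^{-1}\|\le Ch^{-2/3}y^{-1/3}\quad\text{if } |z|\ge KT+Mh,\ \ \operatorname{Re}z\le Ah^{2/3}y^{1/3}. \tag{3}$$

A magnetic version is in [B2]. Stronger conclusions are known in the following situations.

* **Bounded $z$.** For operators that are elliptic at infinity, Sjöstrand [Sj], improving on Dencker–Sjöstrand–Zworski [DSZ], reaches $\operatorname{Re}z\le A(h\log\frac1h)^{2/3}$ for every $A$, near a fixed noncritical boundary point of this type. His bound is $Ch^{-2/3}\exp(C(\operatorname{Re}z)_+^{3/2}/h)$ with an unspecified $C$. Under a non-trapping condition, the known local spectrum-free width is of order $1$ for analytic symbols [DSZ] and of order $h^{1-1/s}$ for Gevrey-$s$ symbols (Xiong [X]).
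* **Dimension one.** Exact resolvent asymptotics are due to Bordeaux Montrieux [BM] and Arnal–Siegl [AS]. The latter also treat radial potentials and allow faster growth than (1).
* **Near critical values.** The leftmost eigenvalues and the resolvent near them are described by Bellis–Hitrik [BH], Malkov [M] and Arnaiz–Bony–Michel [ABM]. At regular energies, [ABM] gives a spectrum-free width $ch^{2/3}$.

### New results

Write $z=r+ib$ and define $a=a(b)\ge0$ by

$$a(b)^2=\inf_{x\in\mathbb R^n}\big(|\nabla V_2(x)|^2+2\kappa|V_2(x)-b|\big).$$

We do not need (2), but when it holds it gives $a(b)^2\ge c(|b|-T)$. For $a^2>h$ put

$$E=(ha)^{2/3},\qquad \varepsilon=(h/a^2)^{2/3},\qquad \eta=\max\Big\{\frac{r_+^{5/2}}{ha^3},\ \varepsilon\big(\log\tfrac1\varepsilon\big)^{5/3}\Big\}.$$

Let $N(\nu)=\|(-\partial_x^2+ix-\nu)^{-1}\|$, $\nu\in\mathbb R$, be the resolvent norm of the complex Airy operator on $L^2(\mathbb R)$. With $\sup\emptyset=0$, set

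$$\mathcal A(z)=\sup_{x:\,V_2(x)=b}\ (h|\nabla V_2(x)|)^{-2/3}\,N\!\left(\frac{r-V_1(x)}{(h|\nabla V_2(x)|)^{2/3}}\right).$$

**Theorem 1.** Assume (1), and consider one of the following cases.

**(a)** For an integer $k\ge2$, the derivatives of $V$ of order $k$ are in $L^\infty$. Fix $0<\gamma<1$ and let
$$r\le\Big(\frac{1-\gamma}{4}\,ha\,\log\frac{a^{k+2}}{h^{2k-2}}\Big)^{2/3}.$$

**(b)** All derivatives of $V$ of order $\ge2$ are bounded. Fix any $A>0$ and let
$$r\le A\Big(ha\log\frac a{h^2}\Big)^{2/3}.$$

**(c)** For some $s\ge1$, $\|\partial^\alpha V\|_\infty\le C^{|\alpha|}|\alpha|!^s$ for all $|\alpha|\ge2$. Let
$$r\le c\,h^{\frac{2(s-1)}{3s-1}}a^{\frac{2s}{3s-1}}.$$

In each case there are $c,C>0$, independent of $h$ and $z$, with the following property. If $r$ satisfies the stated bound and $\max(h,r)\le ca^2$, then $z\notin\operatorname{spec}P$ and

$$\|(P-z)^{-1}\|\le Ce^{C\eta}\big(\mathcal A(z)+E^{-1}\big). \tag{4}$$

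If also $\eta\le c$, then

$$\Big|\,\|(P-z)^{-1}\|-\mathcal A(z)\Big|\le C\eta^{p}\big(\mathcal A(z)+E^{-1}\big). \tag{5}$$

Here $p=\min(\frac14,\frac\gamma2)$ in case (a), and $p=\frac14$ in cases (b) and (c).

In the variables of [B1] this gives the following.

**Corollary 2.** Assume (1) and (2), and put $y=|z|-T$. There are $A,M,C>0$ such that

$$\|(P-z)^{-1}\|\le Ch^{-2/3}y^{-1/3}\exp\Big(\frac{C(\operatorname{Re}z)_+^{3/2}}{h\,y^{1/2}}\Big)$$

whenever $0<h\le1$, $y\ge Mh$ and $\operatorname{Re}z\le Ah^{2/3}y^{1/3}(\log(y/h))^{2/3}$. Under Bellis's smoothness assumption, $A$ can be chosen arbitrarily.

In particular, (3) holds for every $A$, with $K=1$, and with only two bounded derivatives.

The next theorem shows that the regions in Theorem 1 are optimal. For a sequence $(h_j,z_j)$ write $a_j=a(\operatorname{Im}z_j)$. We consider two regimes:

* (S) $h_j\to0$, $\operatorname{Im}z_j$ is bounded, and $a_j\to1$;
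* (H) $h_j=1$, $\operatorname{Im}z_j\to\infty$, and $a_j\to\infty$.

**Theorem 3.** Fix $n\ge1$, either regime, and one of the cases of Theorem 1, with $s>1$ in case (c). There is an $h$-independent potential $V$ of that regularity, satisfying (1) and (2) with $T=0$, for which $-h_j^2\Delta+V$ has eigenvalues $z_j$ in the chosen regime with, respectively:

**(a)** $\operatorname{Re}z_j=(1+o(1))\big(\frac14h_ja_j\log(a_j^{k+2}/h_j^{2k-2})\big)^{2/3}$;

**(b)** $\operatorname{Re}z_j\le A(a_j/h_j^2)\,\big(h_ja_j\log(a_j/h_j^2)\big)^{2/3}$, where $A(\cdot)$ is any increasing function tending to infinity, prescribed in advance;

**(c)** $\operatorname{Re}z_j\le Ch_j^{2(s-1)/(3s-1)}a_j^{2s/(3s-1)}$.

**Remarks.**

1. For every $s>1$ we have $\frac{2(s-1)}{3s-1}<\min(1-\frac1s,\frac23)$. So for Schrödinger operators, case (c) enlarges the regions of [Sj] and [X] even when $z$ is bounded.

2. In both regimes, $\eta\to0$ throughout the regions (a) and (b). If $V_1=0$ and $r\ge0$, then $\mathcal A(z)=(h\sigma)^{-2/3}N(r/(h\sigma)^{2/3})$, where $\sigma=\inf_{V_2=b}|\nabla V_2|$. When $\sigma\le Ca$, the term $E^{-1}$ in (5) is absorbed by $\mathcal A(z)$.

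3. For example, let $V=i\sum\lambda_jx_j^2$ with real $\lambda_j$, possibly zero or of mixed signs. Let $\lambda$ be the smallest positive $\lambda_j$. As $b\to+\infty$, uniformly for $0\le r\le c\sqrt b$,
$$\|(-\Delta+V-r-ib)^{-1}\|\sim(4\lambda b)^{-1/3}N\big(r/(4\lambda b)^{1/3}\big).$$

**Method.** As in [Sj], we estimate the resolvent through the semigroup. We approximate $V$ by a holomorphic function and shift the Brownian paths in the Feynman–Kac formula in an imaginary direction. This extracts the exact Airy decay before absolute values are taken. Probabilistic methods were used for related decay estimates in [GLM, Vi]. To localize near the level set we use a signed-distance multiplier, as in Coti Zelati–Gallay [CG].

## 2. Preliminaries

Let $U$ be continuous with $\operatorname{Re}U\ge0$. If $u\in L^2$ and $(-\Delta+U+1)u=0$, then $u\in H^2_{\rm loc}$. Pairing with $\chi^2u$ gives $\|\chi u\|\le\|u\nabla\chi\|$ for all real $\chi\in C_c^\infty$, so $u=0$. The same holds for $\bar U$. Hence the closure of $-\Delta+U$ on $C_c^\infty$ is m-accretive, equals the maximal realization $H_U$, and has adjoint $H_{\bar U}$.

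Trotter's formula and dominated convergence give the Feynman–Kac formula

$$e^{-tH_U}f(x)=\mathbb E\Big[e^{-\int_0^tU(x+B_s)ds}f(x+B_t)\Big], \tag{6}$$

where $B$ is Brownian motion with generator $\Delta$ and $B_0=0$. By adding a constant, (6) also holds when $\operatorname{Re}U$ is only bounded below.

**Lemma 4.** Let $J(\nu)=\int_0^\infty e^{\nu t-t^3/12}dt$ and $t_\nu=2\sqrt{\nu_+}$. The function $N$ is continuous and nondecreasing, and

$$cJ(\nu)\le N(\nu)\le J(\nu)\le Ce^{\frac43\nu_+^{3/2}}, \tag{7}$$

$$\int_0^\infty|t^{5/2}-t_\nu^{5/2}|\,e^{\nu t-t^3/12}dt\le C(1+\nu_+)^{1/2}J(\nu). \tag{8}$$

If $L(x)=w+iv\cdot x$ on $\mathbb R^n$, with $w\ge0$ and $\sigma=|v|>0$, then for real $\mu$

$$\|(H_L-\mu)^{-1}\|=\sigma^{-2/3}N\big(\sigma^{-2/3}(\mu-w)\big). \tag{9}$$

*Proof.* After Fourier transformation the Airy operator is $\xi^2-\partial_\xi$. Its resolvent at $\nu$ has kernel
$$1_{\xi'>\xi}\exp\int_\xi^{\xi'}(\nu-s^2)\,ds.$$
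The kernel is nonnegative and increasing in $\nu$, so $N$ is nondecreasing. For $\xi'=\xi+t$ it is at most $e^{\nu t-t^3/12}$, so $N\le J$. Continuity of $N$ follows from the resolvent identity.

For $\nu\ge1$ use the identity
$$\nu t-t^3/12=\tfrac43\nu^{3/2}-(t-t_\nu)^2(t+2t_\nu)/12.$$
It gives $J(\nu)\asymp\nu^{-1/4}e^{\frac43\nu^{3/2}}$. Together with $|t^{5/2}-t_\nu^{5/2}|\le C(t_\nu^{3/2}|t-t_\nu|+|t-t_\nu|^{5/2})$, it also gives (8). When $\xi'$ and $-\xi$ lie in $[\sqrt\nu,\sqrt\nu+\nu^{-1/4}]$, the kernel is at least $ce^{\frac43\nu^{3/2}}$. Testing on indicator functions yields $N\ge cJ$.

For $\nu\le1$ we have $J(\nu)\asymp(1+|\nu|)^{-1}$, and the integral in (8) is $O((1+|\nu|)^{-1})$. Applying the operator to one fixed test function gives $N(\nu)\ge c(1+|\nu|)^{-1}$.

Finally, a rotation, a dilation and a partial Fourier transform turn $H_L-\mu$ into the direct integral over $\xi'\in\mathbb R^{n-1}$ of $\sigma^{2/3}(-\partial_x^2+ix+|\xi'|^2)+w-\mu$. Since $N$ is continuous and nondecreasing, (9) follows. ∎

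## 3. The main estimate

Fix $\kappa_0\ge1$. In this section constants depend only on $n$ and $\kappa_0$. Let $0<\varepsilon\le e^{-1}$ and $\mu\in\mathbb R$, and put

$$m=\max\{\mu,(\log\tfrac1\varepsilon)^{2/3}\}\ge1,\qquad\eta=\varepsilon m^{5/2}.$$

Let $U=U_1+iU_2\in C^{1,1}(\mathbb R^n)$ satisfy

$$U_1\ge0,\qquad|U''|\le\kappa_0\varepsilon,\qquad|\nabla U_2|^2+\kappa_0\varepsilon|U_2|\ge1. \tag{10}$$

Let $W$ be holomorphic in the tube $\{\zeta\in\mathbb C^n:|\operatorname{Im}\zeta|<7m\}$, with

$$|W''|\le\kappa_0\varepsilon\text{ in the tube},\qquad\|U-W\|_{L^\infty(\mathbb R^n)}\le d. \tag{11}$$

Let $\Sigma=\{U_2=0\}$. For $y\in\Sigma$ write
$$w=U_1(y),\qquad v=\nabla U_2(y),\qquad\sigma=|v|\ge1,\qquad N_y=\sigma^{-2/3}N(\sigma^{-2/3}(\mu-w)).$$
By (7),

$$N_y\asymp\int_0^\infty e^{\mu t-\psi(t)}dt\le J(\mu),\qquad\text{where }\psi(t)=wt+\sigma^2t^3/12. \tag{12}$$

Put $\mathcal N=\sup_{y\in\Sigma}N_y$ and $\beta=d(\mathcal N+\sqrt m)$.

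**Proposition 5.** There are $c_0,C_0>0$ with the following property. If $\varepsilon m\le c_0$ and $\beta e^{C_0\eta}\le c_0$, then $\mu\notin\operatorname{spec}H_U$ and

$$\|(H_U-\mu)^{-1}\|\le C_0e^{C_0\eta}(\mathcal N+1). \tag{13}$$

If also $\eta\le c_0$, then

$$\big|\,\|(H_U-\mu)^{-1}\|-\mathcal N\big|\le C_0(\eta^{1/4}+\beta)(\mathcal N+1). \tag{14}$$

*Proof.* Take $\Lambda=2$ when proving (13) and $\Lambda=\eta^{-1/4}$ when proving (14). Set
$$R=\Lambda m^{1/4},\qquad\Omega=\{x:\operatorname{dist}(x,\Sigma)<R\}.$$
For small $c_0$, both choices satisfy $\Lambda\ge2$ and $\kappa_0\varepsilon R\le1$. For $u\in D(H_U)=D(H_W)$ write
$$f=(H_U-\mu)u,\qquad F=(H_W-\mu)u,\qquad\text{so that }\|F-f\|\le d\|u\|.$$

**Step 1. Localization near $\Sigma$.** We claim that

$$\|u\|\le\|1_\Omega u\|+4\Lambda^{-1}\|f\|+2\Lambda^{-2}\|u\|. \tag{15}$$

Where $|U_2|<R/2$, (10) gives $|\nabla U_2|^2\ge1/2$. From such a point, the unit-speed gradient curve along which $|U_2|$ decreases reaches $\Sigma$ within length $R/\sqrt2$. Hence $|U_2|\ge R/2$ outside $\Omega$.

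By density we may assume $u\in C_c^\infty$. Taking $\operatorname{Re}\langle f,u\rangle$ gives $\|\nabla u\|\le\sqrt m\|u\|+\|f\|$. The function
$$\vartheta=\operatorname{sgn}(U_2)\min\{1,\operatorname{dist}(\cdot,\Sigma)/R\}$$
is $R^{-1}$-Lipschitz. Taking $\operatorname{Im}\langle f,\vartheta u\rangle$ gives
$$\frac R2\|1_{\Omega^c}u\|^2\le\|f\|\|u\|+R^{-1}\|\nabla u\|\|u\|\le2\|f\|\|u\|+R^{-1}\sqrt m\|u\|^2.$$
Since $\|u\|^2\le\|1_\Omega u\|\|u\|+\|1_{\Omega^c}u\|^2$, this proves (15). The argument includes the case $\Sigma=\Omega=\emptyset$.

**Step 2. An imaginary shift of the paths.** Fix $y\in\Sigma$ and translate so that $y=0$. Let $L(\zeta)=w+iv\cdot\zeta$. Define $\tau=\tau_y>0$ by $\psi(\tau)=10m^{3/2}$. Since $\sigma\ge1$,

$$\tau\le5\sqrt m,\qquad\sigma\tau^2\le25m,\qquad w\tau\le10m^{3/2},\qquad\mu\tau-\psi(\tau)\le-5m^{3/2}. \tag{16}$$

For $0<t\le\tau$ put $\omega_s=s(t-s)v$, $0\le s\le t$. Then $\omega_0=\omega_t=0$ and $|\omega_s|\le25m/4$. Moreover,
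$$\int_0^t\omega_s\,ds=\frac{t^3}6v,\qquad\int_0^t|\dot\omega_s|^2ds=\frac{\sigma^2t^3}3,\qquad\int_0^t\dot\omega_s\cdot dB_s=2v\cdot\!\int_0^tB_s\,ds-tv\cdot B_t.$$

Let $\varphi\in L^2$. By (6) and the Cameron–Martin formula, for every real $\lambda$,
$$e^{-tH_W}\varphi(x)=\mathbb E\Big[\exp\Big(-\!\int_0^t\!W(x+B_s+\lambda\omega_s)ds-\frac\lambda2\int_0^t\!\dot\omega_s\cdot dB_s-\frac{\lambda^2\sigma^2t^3}{12}\Big)\varphi(x+B_t)\Big].$$

The right side is holomorphic in $\lambda$ for $|\operatorname{Im}\lambda|<28/25$. To see this, note that $\operatorname{Re}W\ge-d$ on $\mathbb R^n$ and that $\nabla W$ grows at most linearly. So $\operatorname{Re}W(\zeta)\ge-C'(1+|\zeta|)$ in the tube, for some finite $C'$. Locally uniformly in $\lambda$, the integrand is therefore bounded by $C''e^{C''\sup_{s\le t}|B_s|}|\varphi(x+B_t)|$. This is integrable by Cauchy–Schwarz.

We may thus set $\lambda=-i$. The terms containing $v\cdot\int B_s\,ds$ cancel, and we obtain

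$$e^{-tH_W}\varphi(x)=e^{-\psi(t)}\,\mathbb E\big[e^{-itv\cdot(x+B_t/2)}\,e^{-Z}\,\varphi(x+B_t)\big], \tag{17}$$

where
$$Z=\int_0^t(W-L)(x+B_s-i\omega_s)\,ds.$$
The same formula with $Z=0$ represents $e^{-tH_L}$.

**Step 3. The size of $Z$.** Let $g=\nabla U_1(0)$. Since $U_1\ge0$ and $|U_1''|\le\kappa_0\varepsilon$, we have $|g|^2\le2\kappa_0\varepsilon w$. Landau's interpolation inequality gives $|\nabla(W-U)(0)|\le C\sqrt{\varepsilon d}$. Taylor's formula then shows that, in the tube,
$$(W-L)(\zeta)=g\cdot\zeta+O(d+\varepsilon|\zeta|^2).$$

Let $D_y$ be the ball of radius $2R$ about $y$, and put
$$X=m^{-1/4}\sup_{s\le5\sqrt m}|B_s|.$$
The law of $X$ depends only on $n$, and $\mathbb Ee^{cX^2}<\infty$ for some $c>0$. By (16), $|g|t\le C\sqrt\varepsilon\,m$. Hence, for $x\in D_y$ and $t\le\tau$,

$$|Z+i\alpha(t)|\le Y:=C\big(\sqrt\eta\,(\Lambda+X)+\varepsilon m(\Lambda+X)^2+\eta+\beta\big), \tag{18}$$

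where $\alpha(t)=(g\cdot v)t^3/6$ is real.

The phase $\alpha$ need not be small, but it is nearly constant where $e^{\mu t-\psi(t)}$ is concentrated. Let $t_0=2\sqrt{(\mu-w)_+}/\sigma$ be the point where $\mu t-\psi(t)$ is maximal on $[0,\infty)$. Then $\psi(t_0)\le\mu t_0\le2m^{3/2}$, so $t_0\le\tau$. On $[0,\tau]$, (16) gives $|\alpha'(t)|\le C\sqrt\varepsilon\,m^{3/4}\sigma t^{3/2}$. Therefore
$$|\alpha(t)-\alpha(t_0)|\le C\sqrt\varepsilon\,m^{3/4}\,\big|(\sigma^{2/3}t)^{5/2}-(\sigma^{2/3}t_0)^{5/2}\big|.$$
Apply (8) with $\nu=\sigma^{-2/3}(\mu-w)\le m$ to get

$$\int_0^\tau|\alpha(t)-\alpha(t_0)|\,e^{\mu t-\psi(t)}dt\le C\sqrt\eta\,N_y. \tag{19}$$

**Step 4. Proof of (13).** Put $\phi_y(x)=e^{-|x-y|/R}$. For a nonnegative random variable $\Theta$ that does not depend on $x$, and for $t\le\tau$, Minkowski's inequality gives

$$\big\|1_{D_y}\mathbb E[\Theta\,|\varphi(\cdot+B_t)|]\big\|\le e^2\,\mathbb E[\Theta e^X]\,\|\phi_y\varphi\|. \tag{20}$$

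We also have the identity

$$u=\int_0^\tau e^{\mu t}e^{-tH_W}F\,dt+e^{\mu\tau}e^{-\tau H_W}u. \tag{21}$$

Rescale a fixed lattice partition of unity to obtain real functions $\chi_j$ with $\sum\chi_j^2=1$, $|\nabla\chi_j|\le C/R$, and supports of diameter at most $R$. Keep only those whose supports meet $\Omega$. For each of these choose $y_j\in\Sigma$ with $\operatorname{supp}\chi_j\subset D_{y_j}$. Then

$$1_\Omega\le\sum_j\chi_j^2\le1,\qquad\sum_j\phi_{y_j}^2\le C. \tag{22}$$

Now let $\Lambda=2$. Since $\varepsilon m$ and $\beta$ are small and $X$ has Gaussian tails, $\mathbb Ee^{Y+X}\le Ce^{C\eta}$. Insert (17) into (21), and use (12), (16), (18) and (20). This gives
$$\|1_{D_y}u\|\le Ce^{C\eta}\big(N_y\|\phi_yF\|+e^{-5m^{3/2}}\|\phi_yu\|\big).$$
As $\eta=(\varepsilon m)m^{3/2}$, for small $c_0$ we have $e^{C\eta-5m^{3/2}}\le e^{-m^{3/2}}\le\varepsilon$. Summing squares by means of (22),
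$$\|1_\Omega u\|\le Ce^{C\eta}\mathcal N\|f\|+C(\beta e^{C\eta}+\varepsilon)\|u\|.$$

Combine this with (15), taking $C_0$ large and $c_0$ small. The result is $\|u\|\le C_0e^{C_0\eta}(\mathcal N+1)\|f\|$. Complex conjugation gives the same estimate for the adjoint. So $H_U-\mu$ is invertible and (13) holds.

**Step 5. Proof of (14).** Now let $\Lambda=\eta^{-1/4}$, and put $\theta=\eta^{1/4}+\beta$. Since $\varepsilon m\le\eta$, we have $Y\le C\theta(1+X)+C\eta X^2$. Hence
$$\mathbb E[(e^Y-1)e^X]\le C\theta.$$

Let $L_y(x)=w+iv\cdot(x-y)$ be the linear model at $y$, and define
$$G_y=\int_0^{\tau_y}e^{\mu t}e^{-tH_{L_y}}dt,\qquad M_y=\|1_{D_y}G_y\|,\qquad\mathcal M=\sup_{y\in\Sigma}M_y.$$
By (12) and (17), $M_y\le CN_y$. By (18),
$$|e^{-Z}-e^{i\alpha(t_0)}|\le e^Y-1+|\alpha(t)-\alpha(t_0)|.$$
So (17) and (19)–(21) yield

$$\|1_{D_y}(u-e^{i\alpha(t_0)}G_yF)\|\le C\theta N_y\|\phi_yF\|+C\varepsilon\|\phi_yu\|. \tag{23}$$

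Next, $|\chi_j(x)-\chi_j(x+B_t)|\le CX/\Lambda\le C\theta X$. Using (17) for $L_y$, together with (20), we get
$$\|1_{D_y}[\chi_j,G_y]F\|\le C\theta N_y\|\phi_yF\|.$$
Combining this with (23) at $y=y_j$,
$$\|\chi_ju\|\le\mathcal M\|\chi_jF\|+C\theta\mathcal N\|\phi_{y_j}F\|+C\varepsilon\|\phi_{y_j}u\|.$$
Take $\ell^2$ norms in $j$, and use (22) and (15). This gives
$$\|u\|\le\big(\mathcal M+C\theta(\mathcal N+1)\big)\|f\|+C\theta\|u\|.$$

In the other direction, apply (23) to $u=(H_U-\mu)^{-1}f$ for an arbitrary $f\in L^2$. We get
$$\|1_{D_y}G_yf\|\le(1+C\theta)\|u\|+C\theta\mathcal N\|f\|.$$
The last two inequalities and $\mathcal M\le C\mathcal N$ imply

$$\big|\,\|(H_U-\mu)^{-1}\|-\mathcal M\big|\le C\theta(\mathcal N+1). \tag{24}$$

It remains to compare $\mathcal M$ with $\mathcal N$. Apply (24) with both $U$ and $W$ replaced by $L_y$, with $d=0$ and the same $\varepsilon$ and $\mu$. Hypotheses (10) and (11) hold because $w\ge0$ and $\sigma\ge1$. The zero set of $\operatorname{Im}L_y$ is a hyperplane, and all its points give the same values $M_y$ and $N_y$, by translation invariance. In view of (9), we obtain
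$$|N_y-M_y|\le C\theta(N_y+1).$$
Hence $|\mathcal N-\mathcal M|\le C\theta(\mathcal N+1)$, and (14) follows from (24). ∎

## 4. Proofs of Theorem 1 and Corollary 2

**Lemma 6.** There are functions $V^\delta$, holomorphic in $|\operatorname{Im}\zeta|<\delta$, with $|(V^\delta)''|\le C$ there uniformly in $\delta$, such that:

* in case (a), $\|V-V^\delta\|_\infty\le C\delta^k$ for all $\delta>0$;
* in case (c) with $s>1$, $\|V-V^\delta\|_\infty\le C\delta^2\exp(-c_1\delta^{-1/(s-1)})$ for small $\delta$, with some $c_1>0$;
* in case (c) with $s=1$, $V^\delta=V$ for small $\delta$.

*Proof.* Choose $\chi\in C_c^\infty(\{|\xi|<1\})$ with $\chi=1$ for $|\xi|\le1/2$, and put $S_\lambda=\chi(D/\lambda)$. The convolution kernel of $S_\lambda$ has integral one, and all its higher moments vanish. The Paley–Wiener bounds and Taylor's formula give

$$|S_\lambda g(\zeta)|\le Ce^{\lambda|\operatorname{Im}\zeta|}\|g\|_\infty,\qquad\|(1-S_\lambda)g\|_\infty\le C_k\lambda^{-k}\max_{|\alpha|=k}\|\partial^\alpha g\|_\infty. \tag{25}$$

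In case (a), take $V^\delta=S_{1/\delta}V$. In case (c) with $s=1$, the Taylor series of $V$ provides the extension.

Let $s>1$, and let $g$ be $V$ or one of its second derivatives. For every $j\ge1$ we have $1-S_\lambda=(1-S_\lambda)(1-S_{\lambda/2})^j$. Iterating (25) with $k=2$ gives $\|(1-S_\lambda)g\|_\infty\le(Cj^s/\lambda)^{2j}$. Choosing $j$ close to a small multiple of $\lambda^{1/s}$, we get
$$\|(1-S_\lambda)g\|_\infty\le Ce^{-c\lambda^{1/s}}\qquad(\lambda\ge1).$$
Now write
$$S_{2^I}V''=S_1V''+\sum_{j=1}^IS_{2^{j+1}}(S_{2^j}-S_{2^{j-1}})V''.$$
For $|\operatorname{Im}\zeta|<\delta$, the $j$-th term is bounded by $C\exp(2^{j+1}\delta-c'2^{j/s})$. Let $I$ be the largest integer with $2^{I+1}\delta\le\frac12c'2^{I/s}$. Then the sum is bounded uniformly in $\delta$, and $2^{I/s}\asymp\delta^{-1/(s-1)}$. Take $V^\delta=S_{2^I}V$. The factor $\delta^2$ is obtained by decreasing $c_1$. ∎

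**Proof of Theorem 1.** Let $\ell=h^{2/3}a^{-1/3}$. Then
$$E=a\ell=h^2/\ell^2,\qquad\varepsilon=\ell/a=\ell^2/E,\qquad\ell=h^{1/2}\varepsilon^{1/4}\le\varepsilon^{1/4}.$$
Put $\mu=r/E$, define $m$ as in Section 3, and set
$$U(x)=\frac{V(\ell x)-ib}E,\qquad W(\zeta)=\frac{V^\delta(\ell\zeta)-ib}E,\qquad\delta=7\ell m.$$

Then $P-z$ is unitarily equivalent to $E(H_U-\mu)$. By the definition of $a$ and Lemma 6, conditions (10) and (11) hold with $d=E^{-1}\|V-V^\delta\|_\infty$ and with $\kappa_0$ independent of $h$ and $z$. We have $\mathcal N=E\mathcal A(z)$, and the two definitions of $\eta$ agree. Also
$$\varepsilon m=\max\{r/a^2,\ \varepsilon(\log\tfrac1\varepsilon)^{2/3}\}$$
is as small as we wish when $c$ is small. By Proposition 5, it therefore suffices to prove

$$\beta e^{C_0\eta}\le C\varepsilon^p. \tag{26}$$

*Case (a).* Put $q=\varepsilon\ell^{k-2}\le\varepsilon$, so that $q^{-3}=a^{k+2}/h^{2k-2}$. The hypothesis on $r$ says that
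$$\tfrac43\mu_+^{3/2}\le(1-\gamma)\log(1/q).$$
Hence $m^{3/2}\le\log(1/q)$, and $\mathcal N\le Cq^{\gamma-1}$ by (7) and (12). Also $d\le Cqm^k$ and $e^{C_0\eta}\le q^{-C_0\varepsilon m}$. For small $c$,
$$\beta e^{C_0\eta}\le Cm^{k+1/2}q^{\gamma-C_0\varepsilon m}\le Cq^{\gamma/2},$$
which proves (26).

*Case (b).* Since $a^2\ge h$, we have $\log(a^{k+2}/h^{2k-2})\ge(k-2)\log(a/h^2)$. Apply case (a) with $\gamma=1/2$ and $k\ge2+8A^{3/2}$.

*Case (c).* The hypothesis on $r$ says that $\mu\le c\,\ell^{-2/(3s-1)}$. Together with $\ell\le\varepsilon^{1/4}$, this shows that $\ell m^{(3s-1)/2}$ is as small as we wish when $c$ is small. In particular $\delta$ is small. If $s=1$, then $d=0$ and (26) is trivial. If $s>1$, then
$$c_1\delta^{-1/(s-1)}=c_1\big(7\ell m^{(3s-1)/2}\big)^{-1/(s-1)}m^{3/2}\ge3m^{3/2}.$$
Thus $d\le C\varepsilon m^2e^{-3m^{3/2}}$. Since $\mathcal N\le Ce^{\frac43m^{3/2}}$ and $C_0\eta\le m^{3/2}$, we get $\beta e^{C_0\eta}\le C\varepsilon$. ∎

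**Proof of Corollary 2.** If $r\le-y/2$, accretivity gives $\|(P-z)^{-1}\|\le2/y$, which suffices because $y\ge h$.

Otherwise, for large $M$, we have $|r|\le y/2$, and $r_+/y$ is as small as we wish. Then $|b|-T\ge y/2$, so (2) gives $a^2\ge c'y$. Hence, for large $M$, $\max(h,r)\le ca^2$ and
$$\log(a/h^2)\ge\tfrac12\log(a^2/h)\ge\tfrac14\log(y/h).$$
Theorem 1(a) with $k=2$ and $\gamma=1/2$ therefore applies if $A$ is small. In the smooth case, Theorem 1(b) applies for every $A$. Now use (4), together with $\mathcal A(z)\le CE^{-1}e^{\frac43\mu_+^{3/2}}$ and $\eta\le C+\mu_+^{3/2}$. ∎

## 5. Proof of Theorem 3

We create eigenvalues in dimension one by gluing two solutions of the Airy equation that are exponentially close to each other.

Fix $s>1$; in cases (a) and (b) take $s=2$. For functions on an interval put
$$\|f\|_G=\sum_{j\ge0}\frac{\|f^{(j)}\|_\infty}{2^{(s+2)j}\,j!^s}.$$
This norm is submultiplicative, by the Leibniz rule.

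**Cutoffs.** For $0<\rho\le1$ there is a nondecreasing smooth $\chi$, equal to $0$ for $x\le-\rho$ and to $1$ for $x\ge\rho$, such that

$$\|\chi^{(j)}\|_\infty\le C_j\rho^{-j},\qquad\|\chi\|_G+\|\chi'\|_G+\|\chi''\|_G\le\exp(C\rho^{-1/(s-1)}). \tag{27}$$

To construct it, choose an integer $N_0\le C\rho^{-1/(s-1)}$ such that the numbers $d_j=(N_0+j)^{-s}$, $j\ge1$, have sum at most $\rho$. Form the infinite convolution of the normalized indicator functions of the intervals $[-d_j/2,d_j/2]$. Let $\chi'$ be its convolution with a fixed smooth probability density, rescaled to $[-\rho/2,\rho/2]$. This last factor gives the first bound in (27). The standard estimate for such infinite convolutions [Hö, Theorem 1.3.5] gives
$$\|\chi^{(j)}\|_\infty\le\frac{2^j}{d_1\cdots d_j}\le2^j(2^{N_0+j}j!)^s,$$
which implies the second bound.

**Lemma 7.** Fix $l>0$ and $0<\gamma\le1/3$. There is $\mu_0\ge1$ with the following property. Let $V$ be continuous on $\mathbb R$, with $V_1\ge0$ and $V_2$ increasing. Suppose that $\sigma>0$ and
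$$V(x)=ib+i\sigma(x-x_0)\quad\text{for }|x-x_0|\le2l.$$
Put $\ell=h^{2/3}\sigma^{-1/3}$. Let $\mu\ge\mu_0$ satisfy $\ell\mu\le1/\mu_0$, and put $\vartheta=\exp(-(\frac43-\gamma)\mu^{3/2})$.

Then there is $Q\in C_c^\infty((x_0-2l,x_0+2l))$ with $\operatorname{Re}Q\ge0$ such that $-h^2\partial_x^2+V+Q$ has the eigenvalue $ib+\sigma\ell\mu(1+\vartheta)$, and

$$\|Q\|_{C^k}\le C\sigma\ell^{1-k}\vartheta\quad(k\ge1),\qquad\|Q\|_G\le C\sigma\vartheta\Gamma\quad\text{if }\vartheta\Gamma\le1. \tag{28}$$

Here $\Gamma=\exp(C_*(\ell\mu)^{-1/(s-1)})$. The constant $C_*$ depends only on $\gamma,s$, and $C$ depends only on $l,\gamma,s,k$.

*Proof.* We may take $x_0=b=0$. Fix a nonnegative $\chi_0\in C_c^\infty((-2l,2l))$ with $\chi_0=1$ on $[-l,l]$ and $\|\chi_0\|_G<\infty$. Put $Q_1=\sigma\ell\mu\vartheta\chi_0$, and consider the equation

$$-h^2u''+\big(V+Q_1-\sigma\ell\mu(1+\vartheta)\big)u=0. \tag{29}$$

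*Decaying solutions.* Every solution satisfies $h^2(\operatorname{Im}u'\bar u)'=V_2|u|^2$. Take solutions with unit Cauchy data at $0$ that vanish at points tending to $+\infty$, and pass to a convergent subsequence. This gives a solution $u_+\ne0$ with
$$\int_l^\infty V_2|u_+|^2\le-h^2\operatorname{Im}(u_+'\bar u_+)(l).$$
Thus $u_+\in L^2(0,\infty)$ and $\operatorname{Im}(u_+'\bar u_+)(l)\le0$. In the same way there is a solution $0\ne u_-\in L^2(-\infty,0)$ with $\operatorname{Im}(u_-'\bar u_-)(-l)\le0$.

On $[-l,l]$, (29) is Airy's equation in the variable $\zeta=\mu-ix/\ell$. We use the following standard facts [DLMF, §§9.2, 9.7]:
$$\mathrm{Ai}(\zeta)\sim\frac{e^{-\frac23\zeta^{3/2}}}{2\sqrt\pi\,\zeta^{1/4}},\qquad\frac{\mathrm{Ai}'(\zeta)}{\mathrm{Ai}(\zeta)}\sim-\zeta^{1/2}\qquad(|\arg\zeta|\le3\pi/4),$$
$$\mathrm{Bi}(\zeta)\sim\frac{e^{\frac23\zeta^{3/2}}}{\sqrt\pi\,\zeta^{1/4}}\quad(|\arg\zeta|\le\pi/4),\qquad(\mathrm{Bi}\pm i\mathrm{Ai})(\zeta)=2e^{\pm i\pi/6}\mathrm{Ai}(e^{\pm2\pi i/3}\zeta).$$

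Write $u_+=p_1(\mathrm{Bi}+i\mathrm{Ai})+p_2\mathrm{Ai}$ on $[-l,l]$. If $\mu_0$ is large, then at $x=l$ the modulus of $\zeta$ is large and its argument is close to $-\pi/2$. At that point $\mathrm{Ai}$ is exponentially large, while $\mathrm{Bi}+i\mathrm{Ai}$ and its $\zeta$-derivative are exponentially small. If $|p_1|\le|p_2|$, it follows that
$$u_+'(l)/u_+(l)=i\ell^{-1}\zeta^{1/2}(1+o(1))\qquad(\mu_0\to\infty).$$
This has positive imaginary part, a contradiction. So $|p_2|<|p_1|$. The same argument applies to $u_-$ at $-l$, with $\mathrm{Bi}-i\mathrm{Ai}$. After normalization,
$$u_\pm=\mathrm{Bi}(\zeta)+c_\pm\mathrm{Ai}(\zeta)\ \text{ on }[-l,l],\qquad|c_\pm|\le2.$$

*Gluing.* Let $\rho=\delta\ell\mu$, where $\delta=\delta(\gamma)$ is small. For large $\mu_0$ we have $\rho<l$, and the functions
$$g_0=\mathrm{Ai}(\zeta)/\mathrm{Bi}(\zeta),\qquad g_1=\mu^{-1/2}\mathrm{Ai}'(\zeta)/\mathrm{Bi}(\zeta)$$
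are holomorphic and bounded by $\vartheta$ in the complex disc $|x|\le2\rho$.

With $\chi$ as in (27), put $c(x)=c_-+(c_+-c_-)\chi(x)$. Define $u=\mathrm{Bi}(\zeta)+c(x)\mathrm{Ai}(\zeta)$ on $[-\rho,\rho]$, and $u=u_\pm$ for $\pm x\ge\rho$. Then $u\in L^2(\mathbb R)$. It solves (29) with $Q_1$ replaced by $Q=Q_0+Q_1$, where
$$Q_0=h^2\,\frac{c''g_0-2i\ell^{-1}\sqrt\mu\,c'g_1}{1+cg_0}$$
is smooth and supported in $[-\rho,\rho]$.

Since $h^2=\sigma\ell^3$, Cauchy's estimates and (27) give $\|Q_0^{(j)}\|_\infty\le C_j\sigma\ell\vartheta\rho^{-j}$. For large $\mu_0$ this shows that $|Q_0|\le Q_1$, so $\operatorname{Re}Q\ge0$. It also gives the first bound in (28).

Finally, on $[-\rho,\rho]$ Cauchy's estimates give, for $i=0,1$,
$$\|g_i\|_G\le\vartheta\sum_j2^{-j}\rho^{-j}j!^{1-s}\le2\vartheta\exp\big((s-1)\rho^{-1/(s-1)}\big).$$
By (27), for large $C_*$ the $G$-norms of $cg_0$, $c''g_0$ and $c'g_1$ are at most $\vartheta\Gamma/2$. If $\vartheta\Gamma\le1$, the Neumann series gives $\|(1+cg_0)^{-1}\|_G\le2$. The second bound in (28) follows. ∎

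**Proof of Theorem 3.** First let $n=1$.

*The starting potential.* Choose a nonzero $\varphi\ge0$, supported in $(2,3)$, with $\|\varphi\|_G<\infty$. Let $v$ be the odd function with $v'(0)=1$ and $v''(x)=\sum_{\nu=0}^\infty\varphi(x-5\nu)$ for $x\ge0$. Then:

* $v(x)=x$ on $[-2,2]$, and $v$ is affine on each interval $[5\nu-2,5\nu+2]$;
* $v'\ge1$, $v'\asymp1+|x|$, and $|v|\le Cv'^2$.

Start with $V^{(0)}=iv$. We define $V^{(j)}=V^{(j-1)}+Q_j$, $j\ge1$, by applying Lemma 7 on pairwise disjoint intervals $I_j$ on which $v$ is affine. Let $x_j$ be the centre of $I_j$, and put $\sigma_j=v'(x_j)$.

In regime (S), take $I_j=[4^{-j},2\cdot4^{-j}]$, so that $\sigma_j=1$, and choose $h_j$ small. In regime (H), take $h_j=1$ and $I_j=[5\nu_j-2,5\nu_j+2]$ with $\nu_j$ large. In either regime, at step $j$ we can make $\ell=h_j^{2/3}\sigma_j^{-1/3}$ arbitrarily small while $l$ stays fixed. Also $1\le\sigma_j\le\ell^{-3}$.

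*The choice of $\mu$ at step $j$.*

(a) Take $\gamma=1/(j+2)$, and define $\mu$ by $(\frac43-\gamma)\mu^{3/2}=(1+\gamma)\log(\sigma_j\ell^{1-k})$. Then $\|Q_j\|_{C^k}\le C_j(\sigma_j\ell^{1-k})^{-\gamma}$.

(b) Take $\gamma=1/3$ and $\mu=(j+2)(\log\ell^{-3})^{2/3}$. Then $\|Q_j\|_{C^{j+2}}\le C_j\ell$. We also take $\ell$ so small that $A(\ell^{-3}/2)\ge2(j+2)$.

(c) Take $\gamma=1/3$ and $\mu=A_0\ell^{-2/(3s-1)}$. For a large constant $A_0$, independent of $j$, we have $\Gamma\le e^{\mu^{3/2}/2}$. Then $\|Q_j\|_G\le C_j\ell^{-3}e^{-\mu^{3/2}/2}$.

In each case, as $\ell\to0$ we have $\mu\to\infty$ and $\ell\mu\to0$, so Lemma 7 applies. Moreover, the indicated norm of $Q_j$ tends to zero. We choose $\ell\le1/j$ so small that $\mu\ge j$, and that both this norm and $\|Q_j\|_{C^2}$ are at most $2^{-j-1}$. Let $\lambda_j$ be the resulting eigenvalue of $P_j=-h_j^2\partial_x^2+V^{(j)}$.

*Persistence of the eigenvalues.* The operator $P_j$ has compact resolvent. Indeed, $\operatorname{Re}\langle P_ju,u\rangle$ and $\operatorname{Im}\langle P_ju,\tanh(x)u\rangle$ show that its graph norm controls $\|u'\|$ and $\|\,|v|^{1/2}u\|$. So $\lambda_j$ is isolated and has finite multiplicity. By continuity of Riesz projections, there is $e_j>0$ such that every perturbation of $P_j$ of norm at most $e_j$ has an eigenvalue within $2^{-j}h_j$ of $\lambda_j$. At each later step $j'>j$ we also require $\|Q_{j'}\|_\infty\le2^{-j'}e_j$.

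*Conclusion.* The potential $V=iv+\sum_jQ_j$ has the required regularity and satisfies (1). Since $V_2'\ge v'/2$ and $|V_2|\le|v|+1$, it satisfies (2) with $T=0$. The operator $-h_j^2\partial_x^2+V$ has an eigenvalue $z_j$ with $|z_j-\lambda_j|\le2^{-j}h_j$. Writing $\mu_j$ for the value of $\mu$ at step $j$, we have
$$\operatorname{Re}z_j=(1+o(1))(h_j\sigma_j)^{2/3}\mu_j,\qquad\operatorname{Im}z_j=V_2(x_j)+o(1).$$

Because $|(V_2'^2)'|\le2\kappa V_2'$, the infimum defining $a(V_2(x_j))$ is attained at $x_j$. So $a(V_2(x_j))=V_2'(x_j)=\sigma_j+o(1)$. The function $a^2$ is $2\kappa$-Lipschitz, hence $a_j=\sigma_j+o(1)$. Now substitute the three choices of $\mu_j$, using
$$\ell^{-3}=\sigma_j/h_j^2,\qquad(\sigma_j\ell^{1-k})^3=\sigma_j^{k+2}/h_j^{2k-2}.$$
This gives (a), (b) and (c), after discarding finitely many $j$.

For $n>1$, use the potential $V(x_1)+x_2^2+\dots+x_n^2$. The hypotheses and the computation of $a_j$ are unchanged. The eigenvalues move by $(n-1)h_j=o(\operatorname{Re}z_j)$. ∎
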